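\documentstyle[preprint,12pt,aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\draft

\title{The Exciton Doublet of Solid C$_{60}$ studied by a
Parameter-Free Second-Harmonic Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $^1$T$_{1g}$ Second-Harmonic Generation (SHG) resonance of solid C$_{60}$
becomes a doublet in the rotationally ordered phase \cite{janner}. We evaluate
the first two moments of this resonance in closed form for excitons coupled
through charge transfer states. The ratio $R$ of the root mean square width to
the red shift is independent of the multiplet energies, the charge transfer
energy and the scale of the hopping. The measured doublet has $R=0.18$--$0.24$.
Within a model of the intermolecular contact we prove that Davydov and site
splitting give $R\le 1/7$ for a whole class of hopping laws, so that multiplet
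mixing is necessary. The standard hopping law gives $R=0.23$ with nothing
adjusted, and 89\% of the second moment comes from the $^1$G$_g$ state. The
$^1$T$_{2g}$ state is suppressed by interference between electron and hole.
\end{abstract}

\section{Introduction}

The lowest singlet excitations of C$_{60}$ take an electron from the h$_u$ to
the t$_{1u}$ orbital and form four multiplets. In the isolated molecule
$^1$T$_{1g}$, $^1$T$_{2g}$ and $^1$G$_g$ are almost degenerate \cite{sassara},
and $^1$H$_g$ lies about 0.26 eV higher \cite{knupfer}. In the solid the
intermolecular hopping lowers these states by some 0.1 eV. It is therefore not
obvious that a line of the crystal can be given a molecular label at all.

SHG is suited to this question because it selects the $^1$T$_{1g}$ component
\cite{koopmans}. Janner {\em et al.} \cite{janner} found that below the ordering
transition the resonance consists of lines at 1.826 and 1.866 eV, with
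intensities of about 3:1. A similar pair appears in two-photon excitation
\cite{muccini}. They calculated the spectrum with the charge transfer mechanism
of Lof {\em et al.} \cite{lof}. A Davydov splitting left the upper line too
weak, whereas placing $^1$G$_g$ at the energy of $^1$T$_{1g}$ reproduced the
data. They concluded that mixing of these states may be the cause. The full
theory is due to Eder {\em et al.} \cite{eder} and is the starting point of the
present work. Munn {\em et al.} \cite{munn} also related the splitting to charge
transfer states, and the exciton levels of the solid have been computed in
refs.~\cite{shirley,kayley}.

The assignment to $^1$G$_g$ thus rests on a diagonalization for particular
hopping integrals with an adjusted multiplet energy. In this paper we remove the
adjustable parameter and replace the particular case by inequalities that hold
for entire families of hopping integrals. To our knowledge these inequalities
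and the closed expressions behind them are new. The tool is the familiar method
of moments \cite{vanvleck}. No new measurement or computer calculation is
involved.

\section{Model}

Let $|m\rangle$ be the normalized state with the same $^1$T$_{1g}$ polarization
on all molecules. As in ref.~\cite{janner} we treat the broad $^1$T$_{1u}$
resonance at $2\omega$ as a smooth factor. The SH amplitude is then
\be
\chi\propto\sum_n \frac{w_n}{E_n-\hbar\omega-i\gamma},\qquad
w_n=|\langle n|m\rangle|^2 .
\label{chi}
\ee
Elimination of the nearest-neighbour charge transfer states, at energy $U-V$,
gives $H=H_{\rm mol}-K$ with
\be
\langle\psi|K|\psi\rangle=\frac{1}{U-V}\sum_{\langle AB\rangle}
\left(|t_e\psi_A+t_h^T\psi_B|^2+|t_h\psi_A+t_e^T\psi_B|^2\right).
\label{K}
\ee
Here $\psi_A$ is the electron-hole amplitude on molecule $A$, and $t_e$ and
$t_h$ move the electron and the hole from $A$ to $B$. The distant $^1$H$_g$
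states are projected out.

The state $|m\rangle$ is an eigenstate of $H_{\rm mol}$, with energy $E_0$. The
centre of gravity of the weights is therefore $E_0-s$, with
$s=\langle m|K|m\rangle$, and their variance is
\be
M^2=\|(K-s)|m\rangle\|^2=M_{T1}^2+M_{T2}^2+M_G^2 .
\label{sum}
\ee
The three terms are the squared components of $(K-s)|m\rangle$ in the three
multiplets. No multiplet energy appears in them. Moreover $U-V$ and the scale of
the hopping cancel from
\be
R=M/s ,
\ee
so we set $U-V=1$. A theory with $^1$T$_{1g}$ states alone, including both
Davydov and site splitting, has $M=M_{T1}$.

We use the Pa$\bar 3$ structure in the majority orientation \cite{david}, with
cubic axes $X,Y,Z$. The molecule at the origin has the threefold axis
${\bf u}=(1,1,1)/\sqrt3$. It presents double bonds to the six neighbours
perpendicular to ${\bf u}$ and pentagons to the other six. We call the double
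bond end of a contact $A$ and the pentagon end $B$. One contact with the origin
at its $A$ end has the frame
\be
{\bf z}=\frac{(1,-1,0)}{\sqrt2},\qquad
{\bf x}=\cos\beta\,\frac{(1,1,0)}{\sqrt2}-\sin\beta\,(0,0,1),\qquad
{\bf y}={\bf z}\times{\bf x},
\label{frame}
\ee
where ${\bf x}$ is along the double bond. In this frame
${\bf u}=(\tau^{-1},\tau,0)/\sqrt3$, with $\tau$ the golden ratio. Hence
$\beta=69.09^\circ-35.26^\circ=33.83^\circ$, and we write $S=\sin2\beta=0.9250$
and $C=\cos2\beta=0.3801$.

The screw axis along $Y$ produces a contact with the origin at its $B$ end. Up
to irrelevant signs its frame is the image of eq.~(\ref{frame}) under
$Y\to-Y$, and there ${\bf u}$ has the squared components
$(\sin^2\beta,\cos^2\beta,2)/3$. Inversion and cyclic permutation of $X,Y,Z$
give the other ten contacts. The six fivefold axes are the cyclic permutations
of
\be
(0.7066,\,0.7066,\,-0.0369)\quad\mbox{and}\quad(0.2927,\,0.2927,\,-0.9103).
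\label{axes}
\ee
The first three miss the contact directions by $2.1^\circ$. We neglect this tilt
in the hopping integrals.

As usual in icosahedral symmetry \cite{chancey}, we represent t$_{1u}$ by a
vector and h$_u$ by a traceless symmetric tensor. For axes $i,j$ of a contact
frame we need the unit tensors
\[
(ij)=({\bf ij}+{\bf ji})/\sqrt2,\qquad \theta_i=(3\,{\bf ii}-1)/\sqrt6,\qquad
e=({\bf xx}-{\bf yy})/\sqrt2 .
\]
The product has parts of angular momentum 1 ($^1$T$_{1g}$), 2 ($^1$H$_g$) and 3
($^1$T$_{2g}+{}^1$G$_g$). The first is
\be
|T_i\rangle=\sqrt{2/5}\;{\bf i}\otimes\theta_i
+\sqrt{3/10}\,\sum_{j\ne i}{\bf j}\otimes(ij).
\label{T}
\ee

The H\"uckel orbitals are known in closed form \cite{deng,laouini}. We take bond
lengths of 1.40 and 1.45 \AA\ and equal intramolecular transfer integrals. On
molecule $A$ we keep the two atoms of the double bond and their four neighbours.
These are the mirror images of $(0.70,0,3.479)$ \AA\ and
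$(1.425,1.173,3.031)$ \AA, where the t$_{1u}$ and h$_u$ amplitudes are
\begin{eqnarray*}
&&(0.976,\,0,\,-0.219),\qquad 0.851(xy)+0.526(yz);\\
&&(0.420,\,-0.899,\,0.125),\qquad -0.162(xy)+0.425(yz)+0.263(zx)
+{\rm diag}(0.672,-0.186,-0.487).
\end{eqnarray*}
On $B$ we keep the pentagon, whose atom at azimuth $\phi$ has the amplitudes
\begin{eqnarray*}
&&-(0.945\cos\phi,\ 0.945\sin\phi,\ 0.327),\\
&&-0.894[\cos\phi\,(yz)-\sin\phi\,(zx)]-0.447[\cos2\phi\,(xy)-\sin2\phi\;e].
\end{eqnarray*}
The normalization factors are $1/\sqrt{20}$ for t$_{1u}$ and $1/\sqrt{12}$ for
h$_u$. At a centre distance of 9.928 \AA\ these thirty atom pairs include all
those closer than 4.1 \AA.

Any two-centre hopping between a pentagon atom and an atom of $A$ is an even
function of their azimuth difference $\varphi$. We write it as
$\sum v_l\cos l\varphi$ for the double bond atoms and $\sum v'_l\cos l\varphi$
for their neighbours, and keep $l\le2$. Summation over the pentagon selects one
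harmonic for each orbital. With the usual minus sign for a hole one finds
\be
t_e={\rm diag}(a_x,a_y,a_z),\qquad
t_h=\sum_k b_k\,|(ij)\rangle\langle(ij)|+|e\rangle\langle d| ,
\label{hop}
\ee
where $i,j,k$ are all different and $d={\rm diag}(d_x,d_y,d_z)$ is traceless.
Apart from a common factor $-0.2305$,
\be
\begin{array}{ll}
a_x=v_1+0.665v_1', & b_x=-0.850v_1-1.062v_1',\\
a_y=-1.171v_1', & b_y=0.540v_1',\\
a_z=-0.1551v_0+0.1766v_0',\qquad & b_z=-0.688v_2+0.050v_2',\\
d=(1.067,-0.295,-0.772)\,v_2'. &
\end{array}
\label{ab}
\ee
The form (\ref{hop}) follows from the twofold and fivefold symmetry of the two
ends. It remains valid when more atoms are included, and only eq.~(\ref{ab})
changes.

\section{Results}

Twofold rotations about the cubic axes relate the four sublattices and change
$|m\rangle$ at most by a sign. It is thus enough to study the molecule at the
origin. For a uniform state, eq.~(\ref{K}) gives the operator
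$t_e^2+t_h^Tt_h+2t_et_h^T$ at an $A$ end and $t_e^2+t_ht_h^T+2t_et_h$ at a $B$
end. Either one turns $|T_i\rangle$ into
\be
\sqrt{2/5}\,a_i^2\;{\bf i}\otimes\theta_i
+\sqrt{3/10}\sum_{j\ne i}(a_j+b_k)^2\;{\bf j}\otimes(ij)
+\sqrt{3/5}\,\mu_i\;{\bf i}\otimes f .
\label{act}
\ee
At $A$ we have $f=d$ and $\mu_i=d_i+2a_ie_i$. At $B$ we have $f=e$ and
$\mu_i=|d|^2e_i+2a_id_i$.

The $^1$T$_{1g}$ part of eq.~(\ref{act}) is diagonal in the contact frame, with
elements
\[
K_i=\frac25a_i^2+\frac3{10}\sum_{j\ne i}(a_j+b_k)^2+\frac35\mu_if_i .
\]
The sum over the twelve contacts is a $3\times3$ matrix with axial symmetry
about ${\bf u}$. Since $u_Z^2=1/3$, its $ZZ$ element is one third of its trace:
\be
s=4\sum_i a_i^2+\frac{12}5\Big[\sum_ib_i^2+|d|^2+\sum_{j\ne k}a_jb_k
+\sqrt2\,(a_xd_x-a_yd_y)\Big].
\label{s}
\ee
Write this matrix as $s+D({\bf uu}-1/3)$. Then $M_{T1}=|W|$, where
$W=\sqrt2D/3=3\sqrt2\sum_{A,B}\sum_i(u_i^2-1/3)K_i$. Inserting the components of
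${\bf u}$ at the two ends gives
\begin{eqnarray}
W&=&\frac S5\Big[a_y^2-a_x^2+3(b_x^2-b_y^2)+6b_z(a_x-a_y)+6a_z(b_x-b_y)
-6\sqrt2\,(a_xd_x+a_yd_y)\Big]\nonumber\\
&&+\frac{3\sqrt2}{5}\Big[\tau^{-2}d_x^2+\tau^2d_y^2-\frac32|d|^2\Big].
\label{W}
\end{eqnarray}

To find the part with angular momentum 3 we contract all three indices of
eq.~(\ref{act}) with a vector ${\bf r}$. The other parts then vanish or become
multiples of $r^2$, which we drop (denoted by $\equiv$). For polarization
${\bf n}$ the result is $\sqrt{3/5}\,\Phi$, with
\be
\Phi=\sum_{\rm contacts}\ \sum_{i\ne j}\lambda_{ij}\,n_ir_ir_j^2,\qquad
\lambda_{ij}=(a_j+b_k)^2-a_i^2+\mu_i(f_j-f_i).
\label{Phi}
\ee
For ${\bf n}$ along $Z$ we expand this as
\be
\Phi\equiv Z(c_1X^2+c_2Y^2)+X(c_3Z^2+c_4Y^2)+Y(c_5Z^2+c_6X^2)+c_7XYZ .
\label{c}
\ee
Its harmonic part $\hat\Phi$ follows by subtracting $(c_1+c_2)r^2/5$ inside the
first bracket, and likewise in the other two. As symmetric tensors $X^3$, $XY^2$
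and $XYZ$ have squared norms 1, 1/3 and 1/6. Therefore
\be
M_{T2}^2+M_G^2=\frac35\left\{\sum_{k=1,3,5}
\left[\frac{(c_k+c_{k+1})^2}{10}+\frac{(c_k-c_{k+1})^2}{6}\right]
+\frac{c_7^2}{6}\right\}.
\label{M3}
\ee

It remains to separate the two multiplets. Odd functions on the twelve fivefold
directions contain only T$_1$ and T$_2$. The harmonic parts of
$({\bf p}\cdot{\bf r})^3$, for the six axes ${\bf p}$ of eq.~(\ref{axes}),
therefore span T$_2$. Each has squared norm 2/5, so by Schur's lemma the sum of
their dyads is 4/5 times the T$_2$ projector. Hence
\be
M_{T2}^2=\frac34\sum_{\bf p}\hat\Phi({\bf p})^2 .
\label{M2}
\ee
Equations (\ref{s})--(\ref{M2}) give all terms of the sum rule for arbitrary
hopping matrices of the form (\ref{hop}).

\section{Discussion}

Three questions can now be answered: $(i)$ whether any hopping law lets
$^1$T$_{1g}$ produce the doublet by itself; $(ii)$ how strong the mixing is; and
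$(iii)$ why it favours $^1$G$_g$ over $^1$T$_{2g}$.

We first extract $R$ from the data. The SH intensity is $|\chi|^2$, so separated
lines of equal width with intensities 3:1 have $w_1/w_2=\sqrt3$. A splitting
$\Delta=40$ meV then gives $M=\sqrt{w_1w_2}\,\Delta=19.3$ meV and a centre of
gravity of 1.841 eV. Reference \cite{janner} quotes $E_0=1.92$ eV, and the gas
phase estimate of Sassara {\em et al.} \cite{sassara} is 1.946 eV. These two
values give
\be
R_{\rm exp}=0.24\quad\mbox{and}\quad0.18 .
\ee
Overlap of the lines changes the weights somewhat. For $\gamma=10$ meV, weights
of 2:1 give an intensity ratio of 2.9 at the line centres. Even weights of 3:1
leave $R_{\rm exp}>0.15$. If part of the red shift has another origin, the value
to be explained only becomes larger.

A {\em Davydov splitting} cannot reach this value. We shall prove that
\be
M_{T1}\le s/7\qquad\mbox{whenever}\qquad
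0\le v_2\le v_1,\quad 0\le v_2'\le v_1',\quad 0\le v_0'\le\frac78v_0 .
\label{bound}
\ee
The conditions are mild, and they place no restriction on $v_1'/v_1$ or
$v_0/v_1$. For example, they hold for every law $\exp(-\ell/L)$ in the atomic
distance $\ell$ with $L<3$ \AA. Such a law is a positive superposition of
Gaussians, whose harmonics are modified Bessel functions and decrease with $l$
for $l\ge1$. The last condition holds because, at equal $\varphi$, the second
kind of atom is at least 0.45 \AA\ farther from the pentagon atom than the first.

For the proof put $v_1=\xi_1+\xi_2$, $v_2=\xi_2$, $v_1'=\xi_3+\xi_4$,
$v_2'=\xi_4$ and $a_z=-\zeta$. By the hypothesis and eq.~(\ref{ab}) all five
variables are non-negative. For $\zeta=0$, eqs.~(\ref{s}) and (\ref{W}) are
quadratic forms in the $\xi$'s with matrices
\[
\hat s=\left(\begin{array}{rrrr}
5.73&4.91&6.67&8.54\\ 4.91&5.22&7.09&8.87\\
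6.67&7.09&14.50&15.09\\ 8.54&8.87&15.09&20.06\end{array}\right),\quad
\hat W=\left(\begin{array}{rrrr}
0.22&-0.17&0.38&-0.43\\ -0.17&-0.55&-0.32&-1.13\\
0.38&-0.32&0.64&-0.14\\ -0.43&-1.13&-0.14&-2.67\end{array}\right).
\]
A finite $\zeta$ adds $4\zeta^2+\zeta(2.04v_1+1.25v_1')$ to $s$ and
$\zeta(0.943v_1+1.778v_1')$ to $W$. Every entry of $\hat s+7\hat W$ exceeds 0.9
and the added terms are non-negative. Hence $s+7W\ge0$.

In $s-7W$ the added terms are
\[
4\zeta^2-\zeta(4.56v_1+11.19v_1')\ \ge\ -(1.14v_1+2.80v_1')^2 .
\]
The subtracted square has constant entries 1.30, 3.19 and 7.84 in the upper
diagonal, off-diagonal and lower diagonal $2\times2$ blocks. In the same blocks
the entries of $\hat s-7\hat W$ are at least 4.1, 4.0 and 10.0. Hence
$s-7W\ge0$ as well, and eq.~(\ref{bound}) is proved. The margins are much larger
than the rounding errors. The constant is nearly optimal, since $\xi_4$ alone
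gives $M_{T1}=s/7.5$.

A third, overlooked Davydov line does not help. If it has weight $w_3$, the
Cauchy-Schwarz inequality for the first moment of $K$ gives
\[
\frac{R^2}{1+R^2}\ge(1-w_3)\frac{R_{\rm exp}^2}{1+R_{\rm exp}^2}.
\]
With $R\le1/7$ and $R_{\rm exp}\ge0.18$ this requires $w_3>1/3$. Such a line
would carry more weight than the observed upper one.

The {\em mixing}, in contrast, is always present. This is seen most clearly for
the harmonics $l\le1$, where $b_z=d=0$. We leave the other five integrals
completely free and define
\begin{eqnarray*}
&&p=a_x^2-a_y^2,\qquad q=(a_z+b_x)^2-(a_z+b_y)^2,\qquad
t=(a_x+b_y)^2-(a_y+b_x)^2,\\
&&h=(\lambda_{xz}+\lambda_{yz}+\lambda_{zx}+\lambda_{zy})/2,\qquad
g=h+\frac52C(t-p-q).
\end{eqnarray*}
Equation (\ref{W}) becomes $M_{T1}=S|3q-p|/5$, and we claim that
\be
M_{T2}^2+M_G^2=\frac32M_{T1}^2+\frac{S^2}{10}\left[(5p+q)^2+8t^2\right]
+\frac6{25}g^2 .
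\label{ident}
\ee

To see this, note that one contact contributes to eq.~(\ref{Phi})
\[
\frac12\left[p\,({\bf n}\cdot{\bf r})(x^2-y^2)+(t-p)\,n_zz(x^2-y^2)
-q\,(n_xx-n_yy)z^2\right]-h\,n_zz^3 ,
\]
apart from a multiple of $({\bf n}\cdot{\bf r})z^2$, whose sum over contacts is
proportional to $r^2$. We insert eq.~(\ref{frame}). The terms without a factor
$S$ add up to the cubic invariant $g(n_XX^3+n_YY^3+n_ZZ^3)$. The terms with a
factor $S$ give, for the four contacts in the $XY$ plane,
\begin{eqnarray*}
-\sqrt2S\Big\{2p({\bf n}\cdot{\bf r})XZ+(t-p)n_XZ(X^2-Y^2)&&\\
-\frac q2\left[n_XZ(X^2+Y^2)-2n_YXYZ+n_ZX(X^2-Y^2)\right]\Big\}.&&
\end{eqnarray*}
Adding the cyclic permutations we obtain $c_1=c_2=-g$ and
\be
(c_3,\ldots,c_7)=-\sqrt2S\left(2p+\frac q2,\ q,\ p+t-\frac q2,\
p-t-\frac q2,\ 2p+q\right).
\label{cs}
\ee
Equation (\ref{M3}) then equals
$\frac{16}{25}S^2(4p^2+pq+q^2)+\frac45S^2t^2+\frac6{25}g^2$. Completing the
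square gives eq.~(\ref{ident}).

Thus for $l\le1$ at least 60\% of the second moment is due to mixing, whatever
the magnitudes and signs of the five integrals. This bound is sharp. It is
attained for $a_z=0$, $a_x+a_y=1$, $b_x+b_y=-5$ and $a_x-a_y=b_x-b_y=-1/C$.

The preference for $^1$G$_g$ already appears when only the two largest
integrals, $a=a_x$ and $b=b_x$, are kept. Then $p=a^2$, $q=b^2$ and
$t=a^2-b^2$, and the six numbers $\hat\Phi({\bf p})$ are
\begin{eqnarray*}
&&a^2\,(0.783,\,-0.476,\,-0.476,\,-0.759,\,0.019,\,0.019)\\
&&+\,b^2\,(-0.594,\,0.119,\,0.617,\,0.596,\,0.155,\,-0.153).
\end{eqnarray*}
The electron and hole vectors are almost antiparallel, the cosine between them
being $-0.92$. Equations (\ref{M2}) and (\ref{ident}) give
\begin{eqnarray}
M_{T1}^2&=&0.034\,(3b^2-a^2)^2,\nonumber\\
M_{T2}^2&=&1.23a^4-1.90a^2b^2+0.86b^4,\\
M_G^2&=&1.64a^4+1.08a^2b^2+0.56b^4.\nonumber
\end{eqnarray}
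Electron hopping alone would divide the mixing between $^1$T$_{2g}$ and
$^1$G$_g$ as 3:4. The hole cancels most of the first amplitude and reinforces
the second. As a result $^1$G$_g$ carries more than three quarters of $M^2$ for
all $1/2\le b^2/a^2\le2$. The absence of $^1$T$_{2g}$ mixing reported in
ref.~\cite{janner} is therefore, in this model, an approximate cancellation
and not a selection rule.

In this limit the transfer term $2t_et_h$ acts only on ${\bf x}\otimes(yz)$,
which is orthogonal to all three states (\ref{T}). The leading part of the
mixing thus involves no exciton transfer. It comes from the anisotropy of
$t_e^2+t_h^2$, the terms that also produce the red shift. This is why the width
and the shift are tied together.

For a quantitative comparison we use the standard hopping between radial
orbitals with directions $\hat{\bf R}$ and $\hat{\bf R}'$
\cite{satpathy,gunnarsson},
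\[
(V_\sigma-V_\pi)(\hat{\bf R}\cdot\hat\ell)(\hat{\bf R}'\cdot\hat\ell)
+V_\pi\,\hat{\bf R}\cdot\hat{\bf R}',\qquad
V_\sigma=-4V_\pi\propto\ell\,\exp(-1.98\,\ell/\mbox{\AA}).
\]
At $\varphi=0^\circ,45^\circ,\ldots,180^\circ$, and in units of
$-V_\sigma(3.1\,\mbox{\AA})$, it equals $(0.777,0.598,0.315,0.161,0.120)$ for
the double bond atoms and $(0.320,0.175,0.035,0.001,-0.004)$ for their
neighbours. The trapezoidal rule gives $v_{0,1,2}=(0.381,0.319,0.067)$ and
$v'_{0,1,2}=(0.092,0.143,0.062)$, which satisfy the conditions of
eq.~(\ref{bound}). The neglected third harmonics are 0.010 and 0.019. In units
of $a_x$,
\[
a=(1,-0.40,-0.10),\quad b=(-1.02,0.19,-0.10),\quad d=(0.16,-0.04,-0.12).
\]
In the order $xy,xz,yx,yz,zx,zy$ the coefficients of eq.~(\ref{Phi}) are
\begin{eqnarray*}
\lambda^A&=&(-1.065,\,-1.433,\,0.755,\,1.052,\,1.373,\,1.997),\\
\lambda^B&=&(-1.244,\,-1.239,\,0.654,\,1.096,\,1.423,\,1.989).
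\end{eqnarray*}
Expansion in the cubic axes gives
\begin{eqnarray*}
(c_1,\ldots,c_7)&=&(1.835,\,1.835,\,-2.621,\,-1.899,\,0.293,\,-1.381,\,-4.600),\\
\hat\Phi({\bf p})&=&(-0.323,\,-0.061,\,0.521,\,0.422,\,0.260,\,-0.099).
\end{eqnarray*}
The resulting moments, for $a_x=1$, are listed below together with those of two
cruder approximations.

\begin{center}
\begin{tabular}{lcccccc}
\hline
Harmonics kept & $s$ & $M_{T1}^2$ & $M_{T2}^2$ & $M_G^2$ & $M_G^2/M^2$ & $R$\\
\hline
$v_1$ only & 5.73 & 0.05 & 0.31 & 2.72 & 88\% & 0.31\\
$l\le1$ & 8.90 & 0.29 & 0.30 & 3.06 & 84\% & 0.21\\
$l\le2$ & 9.37 & 0.004 & 0.48 & 4.08 & 89\% & 0.23\\
experiment & & & & & & 0.18--0.24\\
\hline
\end{tabular}
\end{center}

The dominance of $^1$G$_g$ is stable from row to row, and the variation of $R$
indicates the accuracy to be expected. If the lower line is red shifted by $s_1$
and the doublet exhausts the sum rule, then
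\be
\Delta=\frac{R\,s_1}{\sqrt{w_1w_2}+w_2R}.
\ee
For the observed weights and $s_1=94$--$120$ meV, the value $R=0.23$ gives
$\Delta=38$--$48$ meV, to be compared with the measured 40 meV. Without mixing,
no law in the class (\ref{bound}) gives more than 25--32 meV.

Is second order perturbation theory sufficient? For degenerate multiplets, or
for $^1$T$_{1g}$ alone, the charge transfer states can be eliminated exactly
provided hopping among them is neglected. A line shifted by $s_n$ then belongs
to the eigenvalue $s_n[1+s_n/(U-V)]$ of $K$. Its weight is reduced by the factor
$(U-V+s_n)/(U-V+2s_n)$. For $U-V=0.35$ eV \cite{janner} this moves
$R_{\rm exp}$ to 0.22--0.27. That is further from the Davydov bound and still
contains the calculated value.

Equations (\ref{bound}) and (\ref{ident}) are exact statements about the model
of Section II. That model omits the $2.1^\circ$ tilt, higher harmonics and more
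distant atoms. It also omits vibronic coupling, electrostatic crystal fields,
and the roughly one sixth of the molecules that freeze in the minority
orientation \cite{david}. We have not bounded these corrections. The sum rule
fixes $\sqrt{w_1w_2}\,\Delta$, but not the number of lines or their separate
weights, which do depend on the multiplet energies. Nor does it describe the
temperature dependence.

\section{Conclusions}

We have obtained in closed form the red shift and the second moment of the
$^1$T$_{1g}$ SHG resonance of ordered C$_{60}$, resolved into molecular
multiplets. Their ratio tests the charge transfer mechanism without the
adjustable parameter of ref.~\cite{janner}. Davydov and site splitting are
limited to $R\le1/7$ for all hopping laws of the class (\ref{bound}), which is
below the measured value. The mixing proposed by Janner {\em et al.} as a
possible explanation is therefore a necessary one within the model. The standard
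hopping law gives $R=0.23$ against a measured 0.18--0.24. The mixing is mainly
caused by the anisotropy of the charge transfer red shift, and electron-hole
interference directs nine tenths of it into the $^1$G$_g$ state.

\end{document}
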